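# Spherical solutions in exact Newtonian gauge: when the field is weak and when it is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formal expansion indicates that Lemaître-Tolman-Bondi (LTB) solutions with small peculiar velocities become weakly perturbed FLRW metrics in Newtonian gauge. We construct this gauge exactly, for a freely falling ball of dust, fluid or collisionless matter. It is regular as long as the areal radius is at least six times the Misner-Sharp mass, and the number six is optimal. For sub-horizon balls we bound the difference between the exact and the Newtonian potentials, with explicit constants that do not depend on the density contrast. We also obtain a necessary and sufficient condition for a weak field. For LTB solutions we prove a second-order error bound on all scales. It shows that generic small-amplitude collapse remains a weak perturbation of FLRW from the big bang until the central density diverges. Small velocities alone are not enough: we give a solution in which they stay small while the potential diverges.

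## 1 Introduction

Standard cosmology describes a Universe with very large density contrasts by a metric that is nearly FLRW. The backreaction scenario [1] questions whether this is consistent. Ishibashi and Wald [2] replied that a large density contrast requires only large second derivatives of the metric, so that the potentials themselves can stay small. In spherical symmetry the metric in question is
$$ds^2=-e^{2\phi}dt^2+a(t)^2e^{-2\psi}\left(dr^2+r^2d\Omega^2\right),\tag{1}$$
with $|\phi|,|\psi|\ll1$.

Van Acoleyen [3] tested this picture on the LTB solutions. He related the synchronous and Newtonian gauges by an expansion in the peculiar velocity $v$, for sub-horizon dust and well before any central singularity. The omitted terms were estimated to be of order $v^4$. That argument does not show that the exact solution admits coordinates of the form (1), and it does not bound the remainder.

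Here we do both, without an expansion. Section 2 describes the solutions. In section 3 we reduce the gauge transformation to ordinary differential equations and derive four results:

1. The gauge exists as long as $R\ge6m$, and this threshold is sharp.
2. For sub-horizon balls, with pressure or multi-streaming allowed, the potentials are Newtonian up to explicit errors. The field is weak precisely when $\int dm/R$ is small.
3. For LTB solutions the error is of second order on all scales, uniformly up to shell crossing.
4. Generic small-amplitude collapse stays weak up to the central singularity, whereas a nongeneric profile with equally small velocities does not.

The linear transformation was applied to LTB solutions in [4], a nonlinear example was treated in [5], and the leading-order potential with a cosmological constant is used in [6]. The closest later work is that of Yamamoto et al. [7]. They performed the full transformation numerically for fluids with pressure, and found that fast motion sources $\phi-\psi$. Without symmetry, Green and Wald [8] map Newtonian cosmologies to approximate relativistic ones. Oliynyk and Liu [9] prove Newtonian limits in harmonic-type gauges, with constants that depend on Sobolev norms of a smooth flow. Our bounds need symmetry, but they require no pointwise control of the density or its derivatives. Nakao, Iguchi and Harada [10] argued within the Newtonian approximation that it survives the formation of a central dust singularity, and Korzyński [11] showed that nested structures of small compactness can have large relativistic effects. Our fourth result gives exact cosmological counterparts of both observations. The conformal splitting that we use is classical (see [12]), and our lapse equation is a relative of the linear isotropy equations of [13].

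## 2 Spherical solutions

We set $G=c=1$ and allow $\Lambda\ge0$. Consider a ball $0\le\chi\le\chi_b$ in a smooth spherically symmetric solution,
$$ds^2=g+R^2d\Omega^2,\qquad g=-\alpha^2d\tau^2+b^2d\chi^2 .\tag{2}$$
At a regular centre, $\alpha$, $b$ and $R/\chi$ are smooth, positive and even in $\chi$, and $R/\chi=b$ at $\chi=0$.

The Misner-Sharp mass $m$ is defined by
$$|\nabla R|^2=1-\frac{2m}{R}-\frac{\Lambda R^2}{3}.\tag{3}$$
Let $K$ be the Gauss curvature of $g$ and $p_t$ the tangential pressure. The Einstein equations read [14]
$$\nabla_A\nabla_BR=\Big(\frac m{R^2}-\frac{\Lambda R}3\Big)g_{AB}-4\pi R\big(T_{AB}-g_{AB}T^C{}_C\big),\qquad K=\frac{\Box R}{R}-8\pi p_t+\Lambda,\tag{4}$$
where indices and derivatives refer to $g$.

In a radial orthonormal frame $(n,e)$ we write $\rho=T(n,n)$, $j=-T(n,e)$ and $\Pi=T(e,e)-p_t$. Our only assumption on the matter is that in every such frame
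$$|j|\le\rho,\qquad|\Pi|\le\rho .\tag{5}$$
This holds for dust, perfect fluids obeying the dominant energy condition, collisionless matter, and mixtures of these.

The outer sphere is taken to fall freely, with proper time $\tau$ and with $R_\chi>0$. Its quantities carry a subscript $b$. For a fixed constant $r_b$ it defines a background,
$$a=\frac{R_b}{r_b},\qquad H=\frac{\dot a}a,\qquad\bar\rho=\frac{3m_b}{4\pi R_b^3},\qquad 1+2E_b=\Big(\frac{R_\chi}{b}\Big)^2_{\chi_b},$$
where a dot denotes $\partial_\tau$. Equation (3) then gives the Friedmann equation
$$H^2=\frac{8\pi\bar\rho}3+\frac\Lambda3+\frac{2E_b}{R_b^2}.\tag{6}$$
If the ball is a hole in a flat FLRW universe, then $E_b=0$ and $a$ is the scale factor of that universe. We measure the inhomogeneity by the mass excess
$$\Delta=m-\tfrac{4\pi}{3}\bar\rho R^3 .$$

The LTB solutions have $\alpha=1$, $b=R_\chi/\Gamma$ with $\Gamma=\sqrt{1+2E(\chi)}$, and $m=M(\chi)$. With $\rho_0$ the rest-frame density, they obey
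$$\dot R^2=2E+\frac{2M}R+\frac{\Lambda R^2}3,\qquad4\pi\rho_0=\frac{M_\chi}{R^2R_\chi}.\tag{7}$$

## 3 From spherical solutions to Newtonian gauge

### 3.1 The exact transformation

We look for coordinates (1) in which the outer sphere lies at $r=r_b$ and has $t=\tau$. Put $x=\ln r$, $N=e^\phi$ and $J=N/R$. Since $R=ae^{-\psi}r$, the form (1) is equivalent to
$$\hat g\equiv g/R^2=-J^2dt^2+dx^2 .\tag{8}$$
These are Gaussian normal coordinates for $\hat g$. The slice with label $t$ must therefore be the $\hat g$-geodesic that leaves the outer world line orthogonally at time $t$, and $x$ must be its arc length. This proves uniqueness.

Conversely, let us shoot these geodesics inwards, and let $J$ be the normal Jacobi field of the family. By the Gauss lemma, (8) holds as long as $J>0$.

Let $e$ be the outward $g$-unit tangent of a slice, $n$ its future unit normal and $\ell$ its proper length. A prime will denote $d/dx=R\,d/d\ell$. Set
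$$X=e(R),\qquad Y=n(R),\qquad h=Y/R .$$
Then $R'=RX$, so that
$$\psi'=1-X .\tag{9}$$
The geodesic equation of $\hat g$ is $\nabla_en=he$, which says that the slice has no shear. The $(e,n)$ and $(e,e)$ components of (4) become
$$e(Y)=hX+4\pi Rj,\qquad e(X)=hY+\frac m{R^2}-\frac{\Lambda R}{3}-4\pi R\rho .$$
Together with (3) and its derivative, they give
$$h'=4\pi Rj,\qquad m'=4\pi R^3(\rho X+jY),\qquad X'=X^2-1+\frac{3m}R-4\pi R^2\rho .\tag{10}$$

The Gauss curvature of $\hat g$ is $R^2K+R\Box R-|\nabla R|^2$. By (3) and (4) this equals $w-1$, with $w$ as below, so the Jacobi equation is
$$J''=(1-w)J,\qquad w=\frac{6m}R-8\pi R^2(\rho-\Pi).\tag{11}$$
On the outer sphere $\phi=\psi=0$, and free fall gives $\phi'=0$. Hence $J_b=1/R_b$ and $J_b'=-X_b/R_b<0$.

We will also need an equation for $\sigma=\phi'-\psi'$. Inserting $J'/J=\sigma+1-2X$ in (11) and using the last of (10), we find
$$\sigma'=(2-4\psi'-\sigma)\,\sigma-2\psi'^2-8\pi R^2\Pi,\qquad\sigma_b=X_b-1 .\tag{12}$$
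Suppose that on a stretch of the slice starting at the outer sphere
$$|\psi'|\le\tfrac18,\qquad Q\equiv|\sigma_b|+\int\big(2\psi'^2+8\pi R^2|\Pi|\big)dx<\tfrac12 .\tag{13}$$
While $|\sigma|\le\frac12$, the bracket in (12) is at least $1$, so $|\sigma|'\ge|\sigma|-2\psi'^2-8\pi R^2|\Pi|$. Integration gives
$$|\sigma(x)|+\int_x^{x_b}|\sigma|\,dx\le Q .$$
Thus $|\sigma|$ never reaches $\frac12$. A zero of $J$ would make $\sigma$ diverge, so (13) implies
$$J>0,\qquad|\phi'-\psi'|\le Q,\qquad|\phi-\psi|\le Q .\tag{14}$$

### 3.2 Existence of the gauge

We first follow a single slice, written as a graph $\tau(t,\chi)$. Define the rapidity $\theta$ by
$$n=\cosh\theta\,\alpha^{-1}\partial_\tau-\sinh\theta\,b^{-1}\partial_\chi .$$
The condition $\nabla_en=he$ becomes
$$\frac{d\tau}{d\chi}=-\frac b\alpha\tanh\theta,\qquad\frac{d\theta}{d\chi}=\frac b\alpha\,\partial_\tau\ln\frac bR+\tanh\theta\;\partial_\chi\ln\frac R\alpha,\tag{15}$$
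with $\tau=t$ and $\theta=0$ at $\chi_b$. Because $\tanh\theta$ is bounded, the solution cannot blow up in a compact regular region with $\chi>0$. The slice therefore either leaves every compact part of the spacetime or reaches a regular centre.

In the second case it closes smoothly. Near the centre, the first term in $d\theta/d\chi$ is $O(\chi^2)$ and the coefficient of $\tanh\theta$ is $1/\chi+O(\chi)$. Hence $\theta$ stays bounded as $\chi$ decreases. Then $j$ is bounded, and by (10) so is $h$. Since
$$hR=\cosh\theta\,\dot R/\alpha-\sinh\theta\,R_\chi/b,$$
it follows that $\theta=O(\chi)$.

In the variables $(\tau,\theta/\chi)$, the right-hand sides of (15) are smooth at $\chi=0$ and odd in $\chi$. The solution is therefore even in $\chi$ and smooth in $(t,\chi)$. From $dx/d\chi=b/(R\cosh\theta)$ we see that $r/\chi$ is smooth, even and positive, and so $\psi$ is smooth. The lapse
$$N=\alpha\cosh\theta\;\partial_t\tau(t,\chi)\tag{16}$$
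is smooth and even as well.

It remains to see whether neighbouring slices cross. Suppose that $w\le1$ on a stretch starting at the outer sphere. By (11), $J$ is convex as long as it is positive, and it starts out increasing inwards. Hence $J\ge1/R_b$ on the whole stretch. At a regular centre $N$ cannot vanish either, since otherwise $N=O(\chi^2)$ and $J\to0$. By (16), a family of such slices is ordered in $t$ and so forms a single chart. Finally, (5) gives $w\le6m/R$, so the condition $R\ge6m$ suffices.

We now show that $6$ cannot be lowered. Fix $\frac13<\kappa<\frac12$ and $\Lambda=0$. We construct dust data on one slice, with $R$ as coordinate.

Choose a smooth increasing $m(R)$ with $2m/R\le\kappa$. Let it be proportional to $R^3$ near the centre, equal to $H^2R^3/2$ near $R_b$ for some $H>0$, and equal to $\kappa R/2$ on an interval $I$. Choose a smooth velocity $v(R)\in[-v_0,0]$, with $v_0<1$, that is supported in $I$ and equals $-v_0$ on a subinterval $I_0$. With $X^2=1-2m/R+Y^2$, the constraints (10) are solved by
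$$\frac{dh}{dR}=\frac{v\,m_R}{R^2(X+vY)},\qquad h(R_b)=H,\qquad\rho=\frac{X\,m_R}{4\pi R^2(X+vY)},\qquad j=\rho v .$$

Here $Y>0$, and $Y\le1$ between $I$ and the outer sphere. On $I$ we have $X-Y=(1-\kappa)/(X+Y)$ and $X\le1+Y$, so
$$-\frac{dY}{d\ln R}\le-Y+\frac{\kappa}{2(X-Y)}\le\frac{\kappa/2-(1-2\kappa)Y}{1-\kappa}.$$
Thus $X$, $Y$ and $1/(X-Y)$ are bounded on $I$ by a constant that depends only on $\kappa$. The data are smooth, and their local development is an LTB solution with a flat FLRW exterior.

For dust $\Pi=\rho v^2$, so on $I_0$
$$w\ge3\kappa-C_\kappa(1-v_0^2).$$
For $v_0$ close to $1$ this exceeds $1$ by a fixed margin. The $x$-length of $I_0$ is $\int dR/(RX)$, which we can make as large as we like. By Sturm comparison, $J$ then has a zero in $I_0$.

**Result 1.** *Assume (5). The Newtonian gauge attached to the outer sphere is unique. It is regular on every stretch of a slice, starting at that sphere, on which $R\ge6m$, including a regular centre. With any number smaller than $6$ this statement is false, even for LTB solutions.*

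### 3.3 The sub-horizon case

We now estimate the potentials for general matter, with $E_b=0$. Consider a stretch of one slice, from the outer sphere down to a radius $R_0\ge0$, on which
$$0\le\frac{2m}R\le\kappa,\qquad H^2R_b^2\le\kappa,\qquad\kappa\le\frac1{100}.\tag{17}$$
Nothing is assumed about the region inside $R_0$, which may contain a black hole.

Let $\beta\le1$ be such that $|j|\le\beta\rho$ and $|\Pi|\le\beta^2\rho$ on the stretch. For dust or collisionless matter one can take the largest particle speed, and $\beta=1$ is always allowed. In this subsection $H$ and $\bar\rho$ are evaluated at time $t$. Define
$$\Phi(R)=-\int_R^{R_b}\frac{\Delta}{\tilde R^2}\,d\tilde R,\qquad U=\frac{m_b}{R_b}+\int_{R_0}^{R_b}\frac{m}{R^2}\,dR=\frac{m(R_0)}{R_0}+\int_{R_0}^{R_b}\frac{dm}R .\tag{18}$$
The function $\Phi$ is the Newtonian potential of the mass excess. The number $U$ is the depth of the potential well of the total mass.

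Put $D=Y-HR$. Equations (3) and (6) give
$$\xi\equiv1-X^2=\frac{2\Delta}R-2HRD-D^2,\qquad\Big|\frac{2\Delta}R\Big|\le\kappa .\tag{19}$$
At the outer sphere $D=0$ and $X=1$. As long as $|D|\le2\kappa$, we have $|\xi|\le1.44\kappa$ and $|Y|\le0.12$, so $X-|Y|\ge0.87$. In particular $R$ is monotonic along the slice, and (10) gives
$$4\pi R^2\rho\,d\ell\le1.15\,dm .\tag{20}$$
This inequality is what removes the density from all later estimates.

The first of (10), followed by an integration by parts, now gives
$$|D(R)|\le1.15\,\beta R\int_R^{R_b}\frac{dm}{\tilde R^2}\le1.15\,\beta\kappa .\tag{21}$$
Hence $|D|$ never reaches $2\kappa$, and these estimates hold on the whole stretch. Exchanging the order of integration in (21), and using (18), we also get
$$\int|D|\,\frac{dR}R\le1.15\,\beta U,\qquad\int\frac{|\Delta|}{R^2}\,dR\le U .$$
Since $|2HRD+D^2|\le2.12\sqrt\kappa\,|D|$, it follows that
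$$|\xi|\le1.25\,\kappa,\qquad\int|\xi|\,\frac{dR}{R}\le2.25\,U .$$

By (9), $R\,d\psi/dR=1/X-1$, and this differs from $\xi/2$ by at most $0.39\,\xi^2$. Therefore
$$|\psi-\Phi|\le\big(1.22\,\beta\sqrt\kappa+1.1\,\kappa\big)U .\tag{22}$$
The right-hand side is at most $0.14\,U$, and also at most $(0.61\beta^2+1.71\kappa)U$. Moreover $|\Phi|\le U$, and direct integration gives
$$-\Phi(R_0)\ge U-\frac{3m_b}{2R_b}\ge U-\frac34H^2R_b^2 .$$

For the lapse we use $|\psi'|\le0.502\,|\xi|$, $dx\le1.01\,dR/R$ and (20). They give
$$Q\le(1.5\,\kappa+2.3\,\beta^2)\,U,$$
so (13) holds when $U\le\frac15$. Finally, $\psi'=\xi/2+\psi'^2/2$ implies $|\psi'-\Delta/R|\le(\kappa+\beta^2)\kappa$. Combining these bounds with (14), we obtain the following.

**Result 2.** *Assume (5), (17) and $E_b=0$. Then the Newtonian gauge is regular on the stretch, and*
$$|\psi-\Phi|\le2(\kappa+\beta^2)U,\qquad0.86\,U-\tfrac34H^2R_b^2\le\sup|\psi|\le1.14\,U .\tag{23}$$
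*The lower bound holds already at $R_0$. If in addition $U\le\frac15$, then*
$$|\phi-\psi|\le3(\kappa+\beta^2)U,\qquad|\phi-\Phi|\le4(\kappa+\beta^2)U,\qquad\Big|\phi'-\frac\Delta R\Big|\le(\kappa+\beta^2)(\kappa+3U).\tag{24}$$

For $HR_b\ll1$, the field is thus weak if and only if $U\ll1$. With the counting $\kappa\sim U\sim\beta^2\sim v^2$ of [3], the errors are of order $v^4$. The constants do not depend on the time or on the density, so the bounds persist through multi-streaming and virialization in any smooth solution. The $\beta^2$ term in $\phi-\psi$ bounds the effect of fast motion seen in [7].

The dynamics are controlled too. A free radial particle with momentum $u$ per unit mass obeys
$$\frac1N\frac{du}{dt}=-hu-\sqrt{1+u^2}\;\frac{\phi'}{R}.$$
Equations (21) and (24) bound the deviation of its coefficients from the Newtonian values $H$ and $\Delta/R^2$.

### 3.4 LTB solutions on all scales

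Condition (17) fails on horizon scales, and hence for every growing mode at early times. For LTB solutions we can remove it, and we can also allow $E_b\ne0$.

In this subsection $H$, $\bar\rho$ and $\Delta$ are evaluated at the local value of $\tau$, so that $\Delta$ is the comoving mass excess. Define
$$V=\dot R-HR,\qquad\bar E=E_b\frac{R^2}{R_b^2},\qquad\mu=V^2+HR|V|+\frac{|\Delta|}R+|\bar E| .$$
Here $V$ is the peculiar velocity of [3]. From (6) and (7),
$$E=HRV+\tfrac12V^2-\frac\Delta R+\bar E,\qquad R^2\dot H=-4\pi\bar\rho R^2-2\bar E .\tag{25}$$
In particular $|E|\le\mu$.

Let $\mathcal D$ be an open region of the solution in which $H>0$ and $R_\chi>0$. Suppose that
$$\sup_{\mathcal D}\mu\le\epsilon,\qquad\int_0^{\chi_b}\ \sup_{\tau:\,(\tau,\chi)\in\mathcal D}\frac{\mu R_\chi+|\Delta_\chi|}{R}\;d\chi\le\epsilon .\tag{26}$$
These conditions refer only to the synchronous solution. The quantity $\Delta_\chi=4\pi R^2R_\chi(\rho_0-\bar\rho)$ remains finite at a shell crossing. Below, $\epsilon$ is smaller than a universal constant, and $C$ denotes universal constants.

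Follow a slice inwards while it stays in $\mathcal D$. On it $dx=R_\chi d\chi/(\Gamma R\cosh\theta)\le2R_\chi d\chi/R$, so
$$\int\big(\mu+4\pi R^2|\rho_0-\bar\rho|\big)dx\le2\epsilon .\tag{27}$$
We also have
$$X=\Gamma\cosh\theta-\dot R\sinh\theta,\qquad Y=\dot R\cosh\theta-\Gamma\sinh\theta,\qquad\tau'=-R\sinh\theta,$$
together with $j=\rho_0\sinh\theta\cosh\theta$ and $\Pi=\rho_0\sinh^2\theta$. With $D=Y-HR$, equations (10) and (25) yield three exact relations:
$$\Gamma\sinh\theta=V\cosh\theta+HR(\cosh\theta-1)-D,\tag{28}$$
$$\Big(\frac DR\Big)'=\frac{\sinh\theta}R\Big[4\pi R^2(\rho_0-\bar\rho)\cosh\theta+4\pi\bar\rho R^2(\cosh\theta-1)-2\bar E\Big],\tag{29}$$
$$\xi=1-X^2=\frac{2\Delta}R-2\bar E-2HRD-D^2 .\tag{30}$$

To treat all scales at once, introduce the weight $\omega=\sqrt\epsilon+HR$, and put $q=\omega|\theta|$ and $z=\omega|D|$. By (6) and (25), $4\pi\bar\rho R^2\le3\omega^2$ and $R^2|\dot H|\le5\omega^2$. Both $q$ and $z$ vanish on the outer sphere. Suppose that on $[x,x_b]$
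$$q\le5\epsilon,\qquad\int q^2dx\le70\,\epsilon^2 .\tag{31}$$

Then $|\theta|\le5\sqrt\epsilon$ and $|\dot R\theta|\le5\epsilon$, so $|X-1|\le C\epsilon$. Also
$$\omega'=HRX-R^2\dot H\sinh\theta\ge-C\epsilon\,\omega,$$
and hence $(\ln\omega R)'\ge\frac12$. Since $z=\omega R\,|D/R|$, equation (29) gives
$$z'\ge\tfrac12z-Cq\big(4\pi R^2|\rho_0-\bar\rho|+q^2+|\bar E|\big)$$
almost everywhere. Integrating, and using (27) and (31), we get
$$\sup z+\int z\,dx\le C\epsilon^2 .\tag{32}$$

In (28) the middle term is at most $5\epsilon|\theta|$, so $|\sinh\theta|\le2(|V|+|D|)$. Since $\omega|V|\le2\sqrt{\epsilon\mu}$, this means $q\le4\sqrt{\epsilon\mu}+2z$. Consequently
$$q\le4\epsilon+C\epsilon^2,\qquad\int q^2dx\le64\epsilon^2+C\epsilon^4 .$$
Both bounds are strictly better than (31). By continuity, (31) and (32) hold as long as the slice stays in $\mathcal D$.

The slice cannot stray far in time, because
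$$\Big|\ln\frac{a(\tau)}{a(t)}\Big|\le\int HR|\sinh\theta|\,dx\le2\int(\mu+z)\,dx\le5\epsilon .\tag{33}$$
It follows that $|\bar E|\le2|E_b|R^2/R_b(t)^2$, so that both $\sup|\bar E|$ and $\int|\bar E|\,dx$ are at most $C|E_b|$.

Equation (30) gives $|\xi-2\Delta/R|\le2|\bar E|+3z$. By (27) and (32), $\int\xi^2dx\le C\epsilon^2$. We can now integrate (9) as in section 3.3, with $\Phi$ given by (18) along the slice. For the lapse, note that
$$R^2\Pi\le C\big(\epsilon R^2|\rho_0-\bar\rho|+q^2\big),\qquad|\sigma_b|\le2|E_b| .$$
Hence $Q\le C(\epsilon^2+|E_b|)$, and (14) applies. The velocity is read off from (28), using $|D|\le z/\sqrt\epsilon$.

**Result 3.** *There are universal constants $\epsilon_0$ and $C$ with the following property. If an LTB solution satisfies (26) with $\epsilon\le\epsilon_0$, then the Newtonian gauge is regular on each slice for as long as that slice stays in $\mathcal D$. There $|\Phi|\le C\epsilon$, and*
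$$|\psi-\Phi|+|\phi-\Phi|+\Big|\phi'-\frac\Delta R\Big|\le C\big(\epsilon^2+|E_b|\big),\qquad|\tanh\theta-V|\le C\epsilon^{3/2}.\tag{34}$$
*If $\mathcal D$ contains all shells at all times with $|\ln(a(\tau)/a(t))|\le5\epsilon$, then the slice $t$ covers the entire ball.*

Here $\tanh\theta$ is the exact velocity of the dust in Newtonian gauge. The constants depend neither on $HR_b$ nor on how close $\mathcal D$ comes to a shell crossing. The term $|E_b|\le\epsilon$ accounts for the curvature of the background. It vanishes for a compensated inhomogeneity, and it tends to zero with the size of the ball when $E\to0$ at infinity.

### 3.5 Up to the central singularity

We finally apply these results to growing modes specified by their initial data alone. Take $\Lambda=0$, a simultaneous big bang at $\tau=0$, $\chi_b=1$ and
$$M=\tfrac12\chi^3,\qquad2E=-\lambda\chi^2k(\chi).$$
The profile $k$ is nonincreasing, smooth for $\chi>0$, zero for $\chi\ge1$, and has $k(0)=1$. We consider two cases, labelled by an exponent $\nu$:

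* $\nu=2$: $k$ is smooth and even, with $k_{\chi\chi}(0)<0$. This is the generic case.
* $\nu=3$: $k=1-\chi^3$ near the centre. The density is then $C^2$ there.

In this subsection constants may depend on $k$, but not on the small amplitude $\lambda$.

Measure $\tau$ and $t$ in units of $\lambda^{-3/2}$, and $R$ in units of $\lambda^{-1}$. Then $R=\chi S$ with $\dot S^2=1/S-k$, independently of $\lambda$. Physical velocities carry a factor $\sqrt\lambda$, and both quantities in (26) carry a factor $\lambda$. Since $k\,\partial_kS=\frac32\tau\dot S-S\le0$, there are no shell crossings (see also [15]).

The shell $\chi$ collapses at $\tau_c=\pi k^{-3/2}$. Choose $c>0$ with $\tau_c-\pi\ge2c\chi^\nu$, and let
$$\mathcal D=\{0<\tau<\pi+c\chi^\nu\}.$$
The first singularity is the corner $(\tau,\chi)=(\pi,0)$ of this region.

Away from the corner, $S/\tau^{2/3}$ is a positive analytic function of $k\tau^{2/3}$. Uniformly down to $\tau=0$, this gives
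$$\mu\le C\lambda\chi^2,\qquad|\Delta_\chi|/R\le C\lambda\chi,\qquad R_\chi/R\le C/\chi .$$

Near the corner, put $d=\tau_c-\tau\ge c\chi^\nu$. Then $S$ is comparable to $d^{2/3}$, while $|\dot S|$ and $|\partial_kS|$ are at most $Cd^{-1/3}$. Hence
$$R_\chi\le Cd^{2/3},\qquad\frac{R_\chi}R\le\frac C\chi,\qquad\mu\le C\lambda\chi^{2-2\nu/3},\qquad\frac{|\Delta_\chi|}R\le C\lambda\chi^{1-2\nu/3}.\tag{35}$$
In both cases $|V|\le C\sqrt\lambda$ throughout $\mathcal D$. For $\nu=2$, condition (26) holds with $\epsilon=C\lambda$.

Next we show that the slices reach the corner without leaving $\mathcal D$. In our units, the first of (15) reads
$$\frac{d\tau}{d\chi}=-\frac{\sqrt\lambda\,R_\chi}{\Gamma}\tanh\theta .$$
Since $R_\chi$ is bounded in $\mathcal D$, the slopes are at most $C\sqrt\lambda$. The slice $t=2$ therefore lies in $\mathcal D$, and later slices stay in $\tau\ge1$.

In that range (17) holds with $\kappa=C\lambda$. The slices are then ordered, by Result 1, and (21) gives $|Y|\le C\sqrt\lambda$. From the expression for $Y$ in section 3.4 we get $|\tanh\theta|\le C\sqrt\lambda$, and so
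$$|d\tau/d\chi|\le C\lambda R_\chi .\tag{36}$$
On the upper edge of $\mathcal D$ we have $R_\chi\le C\chi^{2\nu/3}\le C\chi^{\nu-1}$. For small $\lambda$, a slice that meets this edge is thus strictly less steep than the edge.

Let $[2,t_*)$ be the maximal interval on which the slices lie in $\mathcal D$ and have $\tau(t,0)<\pi$. As $t\to t_*$ they converge uniformly to the slice $t_*$, which lies in the closure of $\mathcal D$. This slice cannot touch the upper edge at any $\chi>0$, since it would then lie above the edge at slightly smaller $\chi$. If $\tau(t_*,0)<\pi$, continuous dependence and the bound on the slopes would allow the interval to be extended. Hence $\tau(t_*,0)=\pi$, and the central density diverges as $t\to t_*$.

For $\nu=2$, the slices with $t\le2$ stay in $\mathcal D$ by (33). Result 3 therefore applies for all $0<t<t_*$, with $E_b=0$.

For $\nu=3$, consider $d$ along the slice $t_*$, near the centre. It vanishes at $\chi=0$ and satisfies $d\ge c\chi^3$. By (35) and (36), its $\chi$-derivative is at most
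$$C\chi^2+Cd^{2/3}\le Cd^{2/3}.$$
Thus $d\le C\chi^3$ and $S\le C\chi^2$, so the physical compactness $M/R$ is at least $\lambda/C$ for all small $\chi$. It follows that
$$\int\frac{dM}R=3\int\frac MR\,\frac{d\chi}\chi=\infty$$
on this slice. By Fatou's lemma, $U\to\infty$ as $t\to t_*$. The lower bound in Result 2, with $R_0\to0$, then forces $\psi(t,0)\to-\infty$.

**Result 4.** *Let $\lambda$ be sufficiently small. For $\nu=2$, the Newtonian gauge covers the ball from the big bang until the time $t_*$ at which the central density diverges. Uniformly over this whole period,*
$$|\phi|+|\psi|\le C\lambda,\qquad|\phi-\Phi|+|\psi-\Phi|\le C\lambda^2 .$$
*For $\nu=3$, the peculiar velocity is at most $C\sqrt\lambda$ over the whole history, and $2m/R\le C\lambda$ on the late slices. Nevertheless $\psi(t,0)\to-\infty$ as $t\to t_*$.*

## 4 Conclusions

In spherical symmetry, the Newtonian slices are geodesics of $g/R^2$ and the lapse is fixed by a Jacobi equation. This allowed us to replace the velocity expansion of [3] by an exact construction with a sharp existence threshold and controlled errors. The conclusion of [3] extends to matter with pressure or multi-streaming on sub-horizon scales, to dust on super-horizon scales, and to generic collapse right up to the singularity.

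The criterion of [3] needs one correction. Small velocities and small compactness do not guarantee a weak field, since every decade in radius can add to the potential. For sub-horizon balls, the quantity that decides the matter is $\int dm/R$.

These results bear directly on Swiss cheese models. The flat FLRW slices solve the same geodesic equation, so the coordinates in a smoothly matched hole join smoothly to those outside. A universe with any number of disjoint holes, each satisfying our hypotheses, is therefore exactly a Newtonianly perturbed FLRW spacetime. Its scale factor obeys the Friedmann equation, and its potentials obey (23) and (24), or (34). If a hole contains a black hole, the bounds of Result 2 apply outside the sphere where $2m/R$ reaches $\kappa$.

We have worked on balls of arbitrary but finite size, and we have not computed the universal constants in Result 3. The reduction to ordinary differential equations relies on each inhomogeneity being spherical. Our argument does not address whether bounds independent of the density contrast hold for general structures, where vector and tensor modes are present.
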